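# Algebrization Barriers for $\mathsf{MA_E}\cap\mathsf{coMA_E}$, Counting, and Quantum Exponential Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Hu, and Ren (ITCS '26) used the communication problem XOR-Missing-String to prove three algebrization barriers to circuit lower bounds. We extend each barrier to a larger class. Throughout, $\widetilde A$ is the multilinear extension of the oracle $A$.

1. There is an oracle $A_1$ such that $\mathsf{PE}^{\widetilde{A_1}}$, the exponential-time version of $\mathsf{PP}$, has linear-size $A_1$-oracle circuits infinitely often. This was known for $\mathsf{pr\text{-}PostBPE}$. Our proof gives a $\mathsf{PP}$ communication lower bound for XOR-Missing-String, answering a question of Chen, Hu, and Ren.

2. There is an oracle $A_2$ such that every promise problem in $\mathsf{pr\text{-}BQE}^{\widetilde{A_2}}$ has linear-size $A_2$-oracle circuits. This was known for languages in $\mathsf{BPE}$.

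3. For every super-half-exponential $h$, there is an oracle $A_3$ such that **all of** $(\mathsf{MA_E}\cap\mathsf{coMA_E})^{\widetilde{A_3}}$ has $A_3$-oracle circuits of size $h(n)$. A half-exponential barrier was known for $\mathsf E$ together with a subclass of "robust" machines. Hence algebrizing techniques cannot take the Buhrman–Fortnow–Thierauf lower bound for $\mathsf{MA_E}\cap\mathsf{coMA_E}$ beyond the half-exponential range.

## 1 Introduction

Circuit lower bounds for exponential-time classes have improved sharply in recent years. Bounds of order $2^n/n$ are now known for $\mathsf{S_2E}$ [CHR24, Li24] and for $\mathsf{E^{prMA}}/_1$ [RW26]. For Merlin–Arthur exponential time itself, the best bound still comes from Buhrman, Fortnow, and Thierauf [BFT98, MVW99]. Their hard language lies in $\mathsf{MA_E}\cap\mathsf{coMA_E}$, and its hardness $h$ is *half-exponential*, meaning $h(h(n))\approx 2^n$.

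That proof does not relativize, but it *algebrizes* [AW09]: it remains valid when circuits may query an oracle $A$ and machines may query a low-degree extension $\widetilde A$. We study how far such proofs can go.

**Barriers from XOR-Missing-String.** Building on Vyas and Williams [VW23], Chen, Hu, and Ren [CHR26] approached this question through the following problem. Say that two lists $X=(x_1,\dots,x_m)$ and $Y=(y_1,\dots,y_m)$ of $n$-bit strings **cover** $s$ if $s=x_j\oplus y_k$ for some $j,k$.

**Problem 1.1** (XOR-Missing-String$(n,m)$). Alice holds $X$ and Bob holds $Y$, where $m<2^{n/2}$. They must find a string that $(X,Y)$ does not cover.

If the lists are stored in an oracle, every covered truth table has a small oracle circuit. A barrier therefore amounts to a choice of lists that cover the truth tables of the machines reading them.

### 1.1 Barriers to $\mathsf{PE}$ Circuit Lower Bounds

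The first theorem of [CHR26] gives an oracle with $\mathsf{pr\text{-}PostBPE}^{\widetilde A}\subseteq\text{i.o.-}\mathsf{SIZE}^A[O(n)]$. The corresponding statement for counting classes is posed there as an open problem. We prove it.

**Theorem 1.2.** There is an oracle $A_1$ such that
$$\mathsf{PE}^{\widetilde{A_1}}\subseteq\text{i.o.-}\mathsf{SIZE}^{A_1}[O(n)].$$

Relative to any oracle, each problem in $\mathsf{pr\text{-}PostBPE}$ agrees on its promise with a language in $\mathsf{PE}$. So Theorem 1.2 contains the earlier barrier. It follows from the communication lower bound requested in [CHR26].

**Theorem 1.3.** Suppose that $n$ $\mathsf{PP}$ protocols, each of cost at most $C$, compute the bits of a solution to XOR-Missing-String$(n,m)$ on every input. Then $C=\Omega(m^{1/4}/n)$.

### 1.2 Barriers to $\mathsf{pr\text{-}BQE}$ Circuit Lower Bounds

Aaronson and Wigderson [AW09] gave a barrier for classical bounded-error exponential time using multiquadratic extensions. Chen, Hu, and Ren obtained $\mathsf{BPE}^{\widetilde A}\subseteq\mathsf{SIZE}^A[O(n)]$ with multilinear extensions. We allow both quantum computation and promise problems.

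**Theorem 1.4.** There is an oracle $A_2$ such that
$$\mathsf{pr\text{-}BQE}^{\widetilde{A_2}}\subseteq\mathsf{SIZE}^{A_2}[O(n)].$$

### 1.3 Barriers to $\mathsf{MA_E}\cap\mathsf{coMA_E}$ Circuit Lower Bounds

The half-exponential barrier of [CHR26] applies to two kinds of machines. The first kind is deterministic. The second is *robust*: under no oracle can Merlin make the machine output an easy truth table. General $\mathsf{MA_E}\cap\mathsf{coMA_E}$ machines were left open. Our main result handles all of them.

Call a nondecreasing $h:\mathbb N\to\mathbb N_{\ge1}$ **super-half-exponential** if, for every constant $c\ge1$ and all large $n$,
$$h(\lfloor h(n)/c\rfloor)\ge 2^{cn}.\tag{1}$$
For example, if $H$ is nondecreasing and $H(H(n))\ge2^n$, then $H(\lceil n\log n\rceil)$ qualifies. The normalization in [CHR26] is slightly different, namely $h(h(n)/n)\ge 2^n$. We use (1) to accommodate every running time $2^{cn}$.

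**Theorem 1.5 (Main theorem).** For every super-half-exponential $h$ there is an oracle $A_3$ such that
$$(\mathsf{MA_E}\cap\mathsf{coMA_E})^{\widetilde{A_3}}\subseteq\mathsf{SIZE}^{A_3}[h(n)].$$

In the other direction, suppose $h$ is efficiently computable and $h(h(n)^c)\le2^n$ for every $c$ and all large $n$. Then this inclusion fails for every oracle ([BFT98]; see [CHR26, Appendix A]). Half-exponential growth is thus the threshold for algebrizing lower bounds on this class. We do not settle the one-sided class $\mathsf{MA_E}$.

### 1.4 Technical Overview

**Counting and quantum machines.** The arguments of [CHR26] use nonnegative combinations of rectangles, whereas these machines give signed combinations. We plant a string $s$ by setting $y_j=x_j\oplus s$ in each row with probability $z$. The probability of a rectangle is then a polynomial in $z$ that is bounded on a complex disc. Such a polynomial cannot fall too quickly, so a simple nonnegative function must retain weight on inputs that cover $s$. This use of Markov's inequality is in the spirit of [NS94, Raz03].

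For $\mathsf{PP}$ we also use the approximation of the sign function from [New64, BRS95], and we maximize a potential. The latter idea comes from Aaronson's relativization barrier for $\mathsf{PP}$ [Aar06]. We maximize over input distributions rather than individual oracles.

**Merlin–Arthur machines.** We maintain a closed set of candidate oracles that is large for a Hausdorff-type outer measure. As in generic oracle constructions [BI87], we discard a machine when we can make it violate its promise. Otherwise the machine is valid on essentially all candidates. The difficulty is that the candidates are extremely rare among all oracles, because they cover the truth tables of all earlier surviving machines.

We prove two statements by simultaneous induction on the machines.

- **Extension.** Up to a tiny error, the candidates lie in rectangles whose large subrectangles all contain many candidates.
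- **Simulation.** Each surviving machine agrees on the candidates with a partition into few labeled rectangles, up to an error that can be made extremely small.

Extension implies that the two verifiers of the next machine rarely accept together, since otherwise we could discard it. A decomposition adapted from Harsha, Jain, and Radhakrishnan [HJR16] then gives Simulation. Conversely, Simulation lets us cover truth tables at all later lengths, which gives Extension.

### 1.5 Related Works

The closest work is [CHR26], from which we take the oracle layout and Lemma 5.1. As there, the half-exponential threshold arises from comparing small error sets with the cost of handling later input lengths. Without algebraic extensions, even $\mathsf{PEXP}$ can have polynomial-size circuits [Aar06].

Near-maximum lower bounds are known for Arthur–Merlin exponential time with subexponential advice [CLL25], in addition to the classes mentioned above. Theorem 1.5 shows that no algebrizing argument extends these bounds to $\mathsf{MA_E}\cap\mathsf{coMA_E}$ without advice.

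### 1.6 Open Problems

Does Theorem 1.5 hold for one-sided $\mathsf{MA_E}$, for promise problems, or with one bit of advice? Our proof needs both verifiers, and it needs a single promise violation to disqualify a machine. We also do not know the optimal exponent in Theorem 1.3.

## 2 Preliminaries

### 2.1 Complexity Classes

The classes $\mathsf{PE}$, $\mathsf{pr\text{-}BQE}$, and $\mathsf{MA_E}$ are the time-$2^{O(n)}$ versions of $\mathsf{PP}$, promise-$\mathsf{BQP}$, and $\mathsf{MA}$. Circuit size counts wires. Membership in $\mathsf{SIZE}$ requires small circuits at all large lengths, and membership in i.o.-$\mathsf{SIZE}$ requires them at infinitely many lengths. A circuit for a promise problem must be correct on the promise.

Each of $\mathsf{PE}$ and $\mathsf{pr\text{-}BQE}$ has a **universal machine**. On an input $1^e01^{|x|}0x0\cdots0$ of length $i$, it simulates machine $e$ on $x$ for $2^i$ steps. Relative to any oracle, each problem in the class has a constant $c$ such that its length-$n$ instances embed into the universal problem at every length $i\ge cn$. It therefore suffices to give linear-size circuits for the universal problem.

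A **$\mathsf{PP}$ protocol** is a public-coin protocol whose output is $1$ exactly when it accepts with probability above $1/2$. Its cost counts both coins and communicated bits.

### 2.2 Algebrization

An oracle is a family of functions $A_\ell:\{0,1\}^\ell\to\{0,1\}$. Access to $\widetilde A$ means access to the multilinear extension of every $A_\ell$ over every finite field $\mathbb F$. Such a query takes at least $\ell\log|\mathbb F|$ steps.

**Oracle structure.** Fix positive integers $r_1\le r_2\le\cdots$, and put $M_i=2^{r_i}$ and $\ell_i=1+r_i+i$. **Table $i$** is a pair $(X_i,Y_i)$ of lists, each containing $M_i$ strings of length $2^i$. For $p\in\{0,1\}^{r_i}$ and $x\in\{0,1\}^i$, let $A(0,p,x)$ be bit $x$ of string $p$ of $X_i$. Define $A(1,p,x)$ from $Y_i$ in the same way. At lengths other than the $\ell_i$, the oracle is zero.

If table $i$ covers the truth table of $f$, then $f(x)=A(0,p,x)\oplus A(1,p',x)$ for some $p,p'$. Thus $f$ has an $A$-oracle circuit of size $2\ell_i+O(1)$.

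Let $\Omega$ be the compact space of all sequences of tables, with the uniform product measure $\mu$. We use the following terms.

- A set or function has **depth $l$** if it is determined by tables $1,\dots,l$.
- A **level-$i$ prefix** $\sigma$ fixes tables $1,\dots,i-1$. We write $[\sigma]$ for its set of extensions and $\mu_\sigma$ for the conditional measure.
- A **rectangle** is a finite-depth set $\mathcal X\times\mathcal Y$, where $\mathcal X$ constrains the $X_i$ and $\mathcal Y$ constrains the $Y_i$. We write $\mathbb E_R$ for the average over a rectangle $R$.

**Fact 2.1** (Transfer principle [AW09]). The output of a deterministic time-$T$ algorithm with access to $\widetilde A$ is constant on the parts of a partition of $\Omega$ into $2^{O(T)}$ rectangles. These depend only on tables $j$ with $\ell_j\le T$.

*Proof.* The multilinear extension is linear in the truth table. Each answer is therefore a field element known to Alice plus one known to Bob. They exchange these elements, and the transcripts give the partition. ∎

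For a real function $f$ of finite depth, or of a single pair $(X,Y)$, define
$$\|f\|=\min\Big\{\sum_R|c_R| : f=\sum_Rc_R\mathbf 1_R\Big\},$$
where $R$ ranges over rectangles. This norm satisfies $\max|f|\le\|f\|$ and $\|fg\|\le\|f\|\|g\|$. Fixing some tables, or averaging over them, does not increase it.

A $\mathsf{PP}$ computation outputs $1$ exactly when the odd integer
$$\gamma=2(\#\text{accepting coin sequences}-\#\text{rejecting coin sequences})-1$$
is positive. We have $\|\gamma\|\le2^{C+2}$ for a protocol of cost $C$, and $\|\gamma\|\le2^{O(T)}$ for a time-$T$ machine.

The acceptance probability of a time-$T$ quantum machine has norm at most $2^{\mathrm{poly}(T)}$. To see this, expand it over the $2^{\mathrm{poly}(T)}$ pairs of computation paths. Each term is a constant of modulus at most one, times the indicator that the oracle answers on both paths are correct. Fact 2.1 applies to these indicators.

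## 3 An Infinitely-Often Algebrization Barrier for $\mathsf{PE}$

### 3.1 A Planting Lemma

For a distribution $\pi$ on $\{0,1\}^n$, let $\mathbb E_\pi$ denote expectation over the following input $(X,Y)$. Independently for each $j\le m$, choose $x_j$ uniformly, choose $u_j\sim\pi$, and set $y_j=x_j\oplus u_j$. Put
$$\hat\pi(\alpha)=\mathbb E_{u\sim\pi}(-1)^{\alpha\cdot u},\qquad \operatorname{bias}(\pi)=\max_{\alpha\ne0}|\hat\pi(\alpha)|.$$
Given a string $s$, let $\pi_z=(1-z)\pi+z\delta_s$, where $\delta_s$ is the point mass at $s$. Let $\mathrm{cov}_s$ be the indicator that $(X,Y)$ covers $s$.

**Lemma 3.1.** Suppose $\operatorname{bias}(\pi)\le1/3$ and $D\ge1$. Let $f\ge0$ satisfy $0<\|f\|\le e^D\,\mathbb E_\pi f$. If $m>1600D^2$, then for every $s$ there is $z\in[0,1/8]$ with
$$\mathbb E_{\pi_z}[f\cdot\mathrm{cov}_s]>\tfrac14e^{Dz}\,\mathbb E_\pi f.$$

*Proof.* Let $p(z)=\mathbb E_{\pi_z}f$, a polynomial in $z$. For a rectangle, Fourier expansion gives
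$$\mathbb E_{\pi_z}\mathbf 1_{\mathcal X\times\mathcal Y}=\sum_{\alpha=(\alpha_1,\dots,\alpha_m)}\widehat{\mathbf 1_{\mathcal X}}(\alpha)\,\widehat{\mathbf 1_{\mathcal Y}}(\alpha)\prod_{j=1}^m\hat\pi_z(\alpha_j).$$
For complex $|z|\le1/2$ we have $\hat\pi_z(0)=1$, and every other coefficient has modulus at most $\frac32\cdot\frac13+\frac12=1$. By Cauchy–Schwarz and Parseval, the sum has modulus at most one. Hence $|p(z)|\le\|f\|$ on this disc.

The entire function $F(z)=e^{-Dz}p(z)/p(0)$ therefore satisfies $F(0)=1$ and $|F|\le e^{3D/2}$ on the disc. Its $k$-th Taylor coefficient has modulus at most $e^{3D/2}2^k$. Let $P$ be its Taylor polynomial of degree $t=\lfloor5D\rfloor\ge 2D+2$. On $[0,1/8]$,
$$|F-P|\le e^{3D/2}4^{-t}/3\le1/48.$$

Suppose the conclusion fails. With probability $(1-z)^m$, no row uses the component $\delta_s$, and then the input has the distribution given by $\pi$. In every other case $s$ is covered. Thus
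$$0\le F(z)\le(1-z)^m+\tfrac14\qquad(0\le z\le1/8).$$
It follows that $|P|\le4/3$ on $[0,1/8]$, while $P(0)=1$ and $P(1/m)\le 1/e+1/4+1/48<2/3$.

Markov's inequality states that a degree-$t$ polynomial on an interval of length $\lambda$ satisfies $\max|P'|\le(2t^2/\lambda)\max|P|$. So $m/3\le64t^2/3$, and $m\le1600D^2$. This is a contradiction. ∎

### 3.2 $\mathsf{PP}$ Communication Lower Bounds for XOR-Missing-String

**Lemma 3.2.** Let $q_s\ge0$, for $s\in\{0,1\}^n$, be functions of $(X,Y)$. Suppose $Q=\sum_sq_s\ge1$ everywhere and $\sum_s\|q_s\|\le e^d$, where $d\ge1$. If $q_s\le2^{-n-2}Q$ on every input that covers $s$, then $m\le1600(3d+n)^2$.

*Proof.* Choose $\pi$ maximizing the continuous function $e^{-3d\operatorname{bias}(\pi)}\,\mathbb E_\pi Q$. The uniform distribution achieves at least $1$, and $Q\le e^d$. Hence $\operatorname{bias}(\pi)\le1/3$.

Choose $s$ with $\mathbb E_\pi q_s\ge2^{-n}\mathbb E_\pi Q$. For $z\in[0,1]$ we have $\operatorname{bias}(\pi_z)\le\operatorname{bias}(\pi)+z$. Maximality then gives
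$$\mathbb E_{\pi_z}[q_s\cdot\mathrm{cov}_s]\le2^{-n-2}\,\mathbb E_{\pi_z}Q\le2^{-n-2}e^{3dz}\,\mathbb E_\pi Q\le\tfrac14e^{3dz}\,\mathbb E_\pi q_s.$$
Also $\|q_s\|\le e^d\le e^{d+n}\mathbb E_\pi q_s$. Apply Lemma 3.1 with $f=q_s$ and $D=3d+n$. ∎

**Lemma 3.3.** Let $\gamma_1,\dots,\gamma_n$ be nowhere-zero integer-valued functions of norm at most $2^C$, where $C\ge1$ is an integer. Let $s^*(X,Y)$ have $j$-th bit $1$ exactly when $\gamma_j>0$. If no input covers its own $s^*$, then $m=O(n^4C^4)$.

*Proof.* Put $\Psi(t)=\prod_{k=0}^C(2^k+t)$. For $1\le t\le2^C$ we have $\Psi(t)\ge1$ and $|\Psi(-t)|\le\Psi(t)/3$. Indeed, each ratio $|2^k-t|/(2^k+t)$ is at most one, and the ratio with $2^k\le t<2^{k+1}$ is at most $1/3$. Define
$$q_s=\prod_{j=1}^n\Psi\big((2s_j-1)\gamma_j\big)^{2n}.$$
At every input, $q_{s^*}\ge1$, and $q_s\le9^{-n}q_{s^*}\le2^{-n-2}q_{s^*}$ for $s\ne s^*$. Moreover $\|q_s\|\le2^{2n^2(C+1)^2}$. Lemma 3.2 applies with $d=O(n^2C^2)$. ∎

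Theorem 1.3 follows by taking the functions $\gamma$ of the $n$ protocols.

### 3.3 Proving the Barrier

*Proof of Theorem 1.2.* On the $n=2^i$ inputs of length $i$, the universal $\mathsf{PE}$ machine has functions $\gamma_x$ of norm at most $2^C$, with $C=2^{O(i)}$. Take $r_i=Ki$, with $K$ so large that $M_i$ exceeds the bound of Lemma 3.3.

Start with all tables zero, and repeat the following step. Choose $i$ beyond all frozen tables, and regard the $\gamma_x$ with $|x|=i$ as functions of table $i$ alone. By Lemma 3.3, some value of table $i$ covers the resulting truth table. Assign that value. Then freeze an initial segment of tables containing table $i$ and every table these computations can query.

In the limit, infinitely many truth tables of the universal machine are covered. They have circuits of size $O(i)$. ∎

## 4 An Almost-Everywhere Algebrization Barrier for $\mathsf{pr\text{-}BQE}$

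*Proof of Theorem 1.4.* Let $p_x$ be the acceptance probability of the universal quantum machine on $x$. Take $r_i=Ki$ for a large constant $K$, and let $i_0$ be large. For each $i\ge i_0$ we choose a string $s_i\in\{0,1\}^{2^i}$ and a table $i$ covering it. For $|x|=i$, put $q_x=p_x$ if $s_i(x)=1$, and $q_x=1-p_x$ otherwise.

Let $\theta_i=\frac25+\frac1{10i}$. Before step $i$ we have a level-$i$ prefix $\sigma$ satisfying
$$\mu_\sigma\big[q_x\ge\theta_i\text{ whenever }i_0\le|x|<i\big]\ge2^{-2^{i+1}}.\tag{2}$$
This is trivial for $i=i_0$.

**Choosing the string.** For each oracle in the event (2), round the values $p_x$ with $|x|=i$ to the nearest bit. Let $s_i$ be the most likely resulting string. Since $\theta_i\le1/2$, the event that $q_x\ge\theta_i$ for all $i_0\le|x|\le i$ has measure at least $2^{-3\cdot2^i}$.

**Choosing the table.** Put $t=8^i$ and
$$W=\prod_{i_0\le|x|\le i}\Pr\Big[\mathrm{Bin}(t,q_x)\ge t\,\tfrac{\theta_i+\theta_{i+1}}2\Big].$$
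By Hoeffding's inequality, a factor is at least $1-2^{-4^i}$ when $q_x\ge\theta_i$, and at most $2^{-4^i}$ when $q_x<\theta_{i+1}$. In particular, the average of $W$ over $[\sigma]$ is at least $2^{-3\cdot2^i-1}$. Each factor has norm at most $(\|q_x\|+\|1-q_x\|)^t$, so $\log\|W\|\le2^{O(i)}$, with a constant independent of $K$.

Fix $\sigma$ and average $W$ over the tables after $i$. This gives a function $f$ of table $i$. Apply Lemma 3.1 with uniform $\pi$ and $D=2^{O(i)}$, which is allowed when $K$ is large. We obtain a table that covers $s_i$ and has $f\ge2^{-3\cdot2^i-3}$. Fix this table.

Since $W\le1$, the event (2) for $i+1$ now has measure at least
$$2^{-3\cdot2^i-3}-2^{-4^i}\ge2^{-2^{i+2}}.$$
This completes the step.

Each $q_x$ has finite depth, so (2) forces $q_x\ge2/5$ under the final oracle. Therefore $s_{|x|}(x)=1$ if $p_x\ge2/3$, and $s_{|x|}(x)=0$ if $p_x\le1/3$. Each $s_i$ is covered and so has a circuit of size $O(i)$. ∎

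## 5 An Almost-Everywhere Algebrization Barrier for $\mathsf{MA_E}\cap\mathsf{coMA_E}$

### 5.1 Definitions

Fix a super-half-exponential $h$. Then $h(n)=\omega(n)$, because $h(n)\le cn$ would give $h(\lfloor h(n)/c\rfloor)\le cn$, contrary to (1). Set $r_i=\lceil h(i)/10\rceil$. For large $i$, every truth table covered by table $i$ has a circuit of size at most $h(i)$.

**Machines.** A machine is a pair $(V_0,V_1)$ of randomized verifiers. A verifier *accepts* $x$ if some proof succeeds with probability at least $2/3$. It *rejects* $x$ if every proof succeeds with probability at most $1/3$. The machine is **valid on $x$**, with value $\beta$, if $V_\beta$ accepts and $V_{1-\beta}$ rejects.

Enumerate the machines so that each occurs infinitely often. On inputs of length $i$, bound the time, proof length, and coins of machine $k$ by $T_k(i)=2^{k(i+1)}$. Define
$$v_k(i)=\max\big(\{i\}\cup\{j:\ell_j\le T_k(i)\}\big).$$
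On inputs of length at most $i$, the behavior of machines $1,\dots,k$ has depth $v_k(i)$.

Fix $c>k$. For large $i$ and $j\ge\lfloor h(i)/c\rfloor$, condition (1) gives $\ell_j\ge2^{ci}/10>T_k(i)$. Hence
$$v_k(i)=o(h(i)).\tag{3}$$

**Small functions.** Call $a:\mathbb N\to\mathbb N_{\ge1}$ **small** if $\log a(i)=o(h(i))$. Small functions are $o(M_i)$. They are closed under sums, products, and the operation $a\mapsto\sum_{j\le i}a(j)$. Both $T_k(i)$ and $4^{v_k(i)}$ are small. The latter follows from (3), and it is the only further use of (1).

**Thin sets.** For a level-$i$ prefix $\sigma$ and $S\subseteq\Omega$, define the **weight**
$$\mathrm{wt}_\sigma(S)=\inf\Big\{\sum_{l\ge i}2^{4^l}\mu_\sigma(E_l)\ :\ E_l\text{ has depth }l,\ \ S\cap[\sigma]\subseteq\bigcup_{l\ge i}E_l\Big\}.$$
Write $\mathrm{wt}$ when the prefix is empty, and call $S$ **thin** if $\mathrm{wt}(S)=0$. We need three properties.

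- **(W1)** $\mathrm{wt}_\sigma$ is monotone and countably subadditive.
- **(W2)** If $E$ has depth $l\ge i$, then $\mathrm{wt}_\sigma(E)\le2^{4^l}\mu_\sigma(E)$.
- **(W3)** If $S$ is thin, then $\mathrm{wt}_\sigma(S)=0$ for every $\sigma$.

The first two are immediate. For (W3), take sets $E_l$ witnessing $\mathrm{wt}(S)<\varepsilon<\mu([\sigma])$. Those with $l<i$ must be empty, so $\mathrm{wt}_\sigma(S)\le\varepsilon/\mu([\sigma])$.

### 5.2 Covering Strings at All Lengths

The first lemma is a form of the rectangle lemma in [CHR26, Section 3.1]. We include a short proof.

**Lemma 5.1.** Let $\sigma$ have level $i$, put $N=2^i$, and let $s\in\{0,1\}^N$. Every rectangle $R\subseteq[\sigma]$ with $\mu_\sigma(R)>2^{1-M_i}$ has a subrectangle of relative measure at least $2^{-2N-2}$ on which table $i$ covers $s$.

*Proof.* Write $R=\mathcal X\times\mathcal Y$. Let $U$ be the set of strings that occur in $X_i$ for at least a $2^{-N-1}$ fraction of $\mathcal X$. By a union bound, $X_i$ uses only strings from $U$ on at least half of $\mathcal X$. Thus
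$$(|U|/2^N)^{M_i}\ge\mu_\sigma(R)/2>2^{-M_i},$$
so $|U|>2^{N-1}$. The corresponding set $U'$ for $\mathcal Y$ is also larger than $2^{N-1}$. Choose $u\in U$ with $u\oplus s\in U'$, and require that $u$ occur in $X_i$ and $u\oplus s$ occur in $Y_i$. ∎

Covering strings at every later length has a large cost in measure. The next lemma shows that substantial weight remains.

**Lemma 5.2.** Fix $k$ and a small function $b$. The following holds for all large $i$. Let $\sigma$ have level $i$, and let $R\subseteq[\sigma]$ be a rectangle with $\mu_\sigma(R)\ge2^{-b(i)}$. For each $j\ge i$ and each level-$j$ prefix $\tau$ extending $\sigma$, suppose $[\tau]$ is partitioned into at most $2^{b(j)}$ rectangles, each labeled with at most $k$ strings of length $2^j$.

Let $S$ consist of the $\omega\in R$ such that, for every $j\ge i$, table $j$ covers all labels of the level-$j$ part containing $\omega$. Then $\mathrm{wt}_\sigma(S)\ge\mu_\sigma(R)$.

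*Proof.* Let sets $E_l$ of depth $l$ satisfy $\sum_{l\ge i}2^{4^l}\mu_\sigma(E_l)<\mu_\sigma(R)$. We find a point of $S$ outside all of them. Put $S_{i-1}=R$, and let $S_l$ consist of the points of $S_{l-1}\setminus E_l$ whose level-$l$ labels are covered by table $l$. Write
$$B(l)=\sum_{j\le l}b(j),\qquad \kappa_l=2^{-k(2^{l+1}+2)}.$$

Fix a level-$l$ prefix $\tau$ extending $\sigma$. The partitions of levels $i,\dots,l$ cut $R\cap[\tau]$ into at most $2^{B(l)}$ rectangles, which we call cells. The prefix $\tau$ determines the earlier tables and membership in $E_i,\dots,E_{l-1}$. Therefore $S_{l-1}\cap[\tau]$ is a union of cells.

Cells of $\mu_\tau$-measure below $2^{-M_l/2}$ have total measure at most $2^{-M_l/3}$, since $B$ is small. Every other cell is large enough for $k$ successive applications of Lemma 5.1. So its level-$l$ labels are covered on at least a $\kappa_l$ fraction of it. Averaging over $\tau$ gives
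$$\mu_\sigma(S_l)\ge\kappa_l\,\mu_\sigma(S_{l-1})-2^{-M_l/3}-\mu_\sigma(E_l).$$

Put $\Gamma_l=\kappa_i\cdots\kappa_l$. For large $i$ we have $1/\Gamma_l\le\frac12\,2^{4^l}$, and hence
$$\frac{\mu_\sigma(S_l)}{\Gamma_l}\ge\mu_\sigma(R)-\frac12\sum_{j\ge i}2^{4^j-M_j/3}-\frac12\sum_{j\ge i}2^{4^j}\mu_\sigma(E_j).$$
Since $4^j+B(j)+j\le M_j/3$, the first sum is at most $2^{-b(i)}\le\mu_\sigma(R)$. The second sum is less than $\mu_\sigma(R)$. So every $S_l$ is nonempty. These sets are nested and closed, and compactness gives a common point. ∎

### 5.3 Separating Two Verifiers by Rectangles

An **$L$-mixture** is a $[0,1]$-valued function written as a sum of at most $L$ terms $c\,\mathbf 1_S$, with $c\in[0,1]$ and $S$ a rectangle. The product of two $L$-mixtures is an $L^2$-mixture. This subsection takes place in a finite product space with the uniform measure.

**Lemma 5.3.** Let $f$ be an $L$-mixture and let $u\ge0$. Suppose $\mathbb E_Rf>\delta>0$ and $\mathbb E_R[fu]\le\varepsilon$. Then $R$ has a subrectangle $R'$ of relative measure at least $\delta/(2L)$ with $\mathbb E_{R'}u\le2\varepsilon/\delta$.

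*Proof.* Intersect the rectangles of $f$ with $R$. Those of relative measure below $\delta/(2L)$ contribute at most $\delta/2$ to $\mathbb E_Rf$, so the rest contribute more than $\delta/2$. If $u$ averaged more than $2\varepsilon/\delta$ on each of the rest, then $\mathbb E_R[fu]>\varepsilon$. ∎

The next proof adapts the decomposition of [HJR16], which builds on [NW95]. In the version we need, the two functions are only assumed to be nearly disjoint on average.

**Lemma 5.4.** Let $L\ge2$ and $0<\delta\le1/2$. Let $f,g$ be $L$-mixtures with $\mathbb E_R[fg]\le\delta^4$. Then $R$ has a partition into $(L/\delta)^{O(\log L)}$ rectangles, with labels $\lambda\in\{0,1\}$, such that
$$\mathbb E_R\big[f\,\mathbf 1_{\lambda=0}+g\,\mathbf 1_{\lambda=1}\big]=O(\delta\log L).$$

*Proof.* Write $|Q|$ for the measure of $Q$, and put $J=\lceil(2L/\delta)\ln(1/\delta)\rceil$. We prove the following by induction on $t$. If $Q$ is a rectangle and $g'$ is a sum of fewer than $2^t$ of the terms of $g$, then $Q$ has a labeled partition into at most $(3J)^t$ rectangles with cost
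$$\int_Q\big(f\,\mathbf 1_{\lambda=0}+g'\,\mathbf 1_{\lambda=1}\big)\le3t\delta|Q|+\delta^{-3}\int_Qfg.\tag{4}$$
The lemma follows with $Q=R$, $g'=g$, and $t=\lfloor\log_2L\rfloor+1$.

For $t=0$, label $Q$ with $1$. For $t>0$, repeatedly remove pieces from a current rectangle $P$, initially $Q$. Stop and label $P$ with $0$ as soon as
$$|P|\le\delta|Q|,\qquad\text{or}\qquad\mathbb E_Pf\le\delta,\qquad\text{or}\qquad\mathbb E_P[fg]>\delta^3.$$
In each case this last piece costs at most $\delta|Q|+\delta^{-3}\int_Pfg$.

If we do not stop, Lemma 5.3 gives $P_{00}=\mathcal X_0\times\mathcal Y_0\subseteq P$ of relative measure at least $\delta/(2L)$, with $\mathbb E_{P_{00}}g\le2\delta^2$. Label it $1$, at cost at most $\delta|P_{00}|$. Let $\mathcal X_1,\mathcal Y_1$ be the complements of its sides within the sides of $P$. If either is empty, continue with the rectangle $P\setminus P_{00}$.

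Otherwise put $P_{\alpha\beta}=\mathcal X_\alpha\times\mathcal Y_\beta$. For a term $c\,\mathbf 1_S$ of $g'$, let $p_{\alpha\beta}$ be the relative measure of $S$ in $P_{\alpha\beta}$. Since $S$ is a rectangle,
$$p_{01}p_{10}=p_{00}p_{11}.$$
By symmetry, assume that at least half the terms have $p_{01}\le p_{10}$. Delete these terms to obtain $g''$, which has fewer than $2^{t-1}$ terms. By Cauchy–Schwarz,
$$\mathbb E_{P_{01}}[g'-g'']\le\sum c\sqrt{p_{00}p_{11}}\le\sqrt{\mathbb E_{P_{00}}g\cdot\mathbb E_{P_{11}}g}\le2\delta.$$
Partition $P_{01}$ using the induction hypothesis for $g''$. Its cost with respect to $g'$ is at most $(3t-1)\delta|P_{01}|+\delta^{-3}\int_{P_{01}}fg$. Continue with the rectangle $P_{10}\cup P_{11}$.

Each round removes at least a $\delta/(2L)$ fraction of $P$, so there are at most $J$ rounds. The number of parts is at most $1+J(1+(3J)^{t-1})\le(3J)^t$. Adding the costs of the disjoint pieces gives (4). ∎

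### 5.4 The Barrier

#### 5.4.1 The Construction

We build closed sets $\Omega=G_0\supseteq G_1\supseteq\cdots$, none of them thin. The first is not thin because $\mathrm{wt}(\Omega)\ge\mu(\Omega)=1$. At stage $k$, consider the closed set
$$H_k=\{\omega\in G_{k-1}:\text{machine }k\text{ is valid on every input under }\omega\}.$$
For $\omega\in H_k$, let $\mathcal L_k^\omega$ be the language that machine $k$ decides.

**Case 1: $G_{k-1}\setminus H_k$ is not thin.** Call $k$ **discarded**. Every oracle in this set has a prefix that forces machine $k$ to be invalid on some input. There are countably many prefixes. By (W1), we can choose one such prefix $\sigma_k$ for which $G_k=G_{k-1}\cap[\sigma_k]$ is not thin.

**Case 2: $G_{k-1}\setminus H_k$ is thin.** Call $k$ **active**. Define the closed sets
$$G_k^{(i)}=\{\omega\in H_k:\text{for all }j\ge i,\text{ table }j\text{ covers the length-}j\text{ truth table of }\mathcal L_k^\omega\}.$$
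We will find $n_k$ such that $G_k^{(n_k)}$ is not thin, and set $G_k=G_k^{(n_k)}$.

#### 5.4.2 The Inductive Guarantee

For each active $k$ we establish the following property.

> **Sim$(k)$.** For every small $a$ there is a small $b$ such that, for all large $i$ and every level-$i$ prefix $\sigma$, there exist:
>
> - a partition of $[\sigma]$ into at most $2^{b(i)}$ rectangles of depth $v_k(i)$, each labeled with a function $\{0,1\}^{\le i}\to\{0,1\}$;
> - an *error set* in $[\sigma]$, of depth $v_k(i)$ and $\mu_\sigma$-measure at most $2^{-a(i)}$.
>
> For every $\omega\in H_k\cap[\sigma]$ outside the error set, the label of $\omega$ agrees with $\mathcal L_k^\omega$.

It matters that $a$ is arbitrary, since the next proof uses each simulation at two different accuracies. Below, "large $i$" may depend on the stage and on the small functions involved, but never on $\sigma$.

For the rest of this subsection, assume that the stages before $k$ are complete and that Sim$(e)$ holds for every active $e<k$.

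**Lemma 5.5 (Extension).** For every small $a$ there is a small $b$ with the following property. For all large $i$ and every level-$i$ prefix $\sigma$, there is a partition of $[\sigma]$ into at most $2^{b(i)}$ rectangles of depth $v=v_k(i)$, some designated **live**, such that:

**(a)** The points of $G_{k-1}\cap[\sigma]$ outside the live rectangles lie in a depth-$v$ subset of $[\sigma]$ of $\mu_\sigma$-measure at most $2^{-a(i)}$.

**(b)** If $R$ is live and $R'\subseteq R$ is a rectangle with $\mu_\sigma(R')\ge2^{-a(i)}\mu_\sigma(R)$, then
$$\mathrm{wt}_\sigma(R'\cap G_{k-1})\ge\mu_\sigma(R')/2>0.$$

**(c)** If moreover $k$ is active and Sim$(k)$ holds, then (b) holds with $G_k^{(i)}$ in place of $G_{k-1}$.

*Proof.* Increasing $a$ strengthens the statement, so assume $a(i)\ge4^{v_k(i)}+i$. Apply Sim$(e)$ with the function $5a$ for each active $e<k$. Take the common refinement of these partitions, or the trivial partition if there is no such $e$. It has at most $2^{b(i)}$ parts for some small $b$. The union $E$ of the error sets has depth $v$ and measure at most $k2^{-5a(i)}$.

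Call a part $R$ live if it satisfies all of the following conditions.

1. The prefix $\sigma$ extends $\sigma_e$ for every discarded $e<k$.
2. For every active $e<k$ and $n_e\le j<i$, table $j$ of $\sigma$ covers the length-$j$ truth table in the $e$-th label of $R$.
3. $\mu_\sigma(R)\ge2^{-b(i)-2a(i)}$.
4. $\mu_\sigma(E\cap R)\le2^{-3a(i)}\mu_\sigma(R)$.

**Proof of (a).** Take $i$ beyond the levels of all the $\sigma_e$. If condition 1 fails, then $[\sigma]$ misses $G_{k-1}$. If condition 2 fails, then every point of $G_{k-1}\cap R$ has a wrong label and so lies in $E$. Parts failing condition 3 have total measure at most $2^{-2a(i)}$. Parts failing condition 4 have total measure at most $k2^{-2a(i)}$. Together with $E$, this is at most $2^{-a(i)}$ for large $i$.

**Proof of (b) and (c).** Let $I$ be the set of active $e<k$. For (c), add $k$ to $I$. Condition 3 gives $\mu_\sigma(R')\ge2^{-b(i)-3a(i)}$. Define the small function
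$$a^*(j)=4^{v_k(j)}+j+\sum_{j'\le j}\big(b(j')+3a(j')\big).$$

For each $e\in I$, each $j\ge i$, and each level-$j$ prefix extending $\sigma$, apply Sim$(e)$ with $a^*$. Take the common refinement over $e$, and keep only the length-$j$ truth tables as labels. Let $E_j^*$ be the union of all the level-$j$ error sets. It has depth $v_k(j)$, and $\mu_\sigma(E_j^*)\le k2^{-a^*(j)}$.

Apply Lemma 5.2, with a small function bounding both $b+3a$ and the logarithms of these partition sizes. It gives a set $S\subseteq R'$ on which all the new labels are covered, with $\mathrm{wt}_\sigma(S)\ge\mu_\sigma(R')$. By (W2),
$$\mathrm{wt}_\sigma(E\cap R)\le2^{4^v-2a(i)}\mu_\sigma(R')\le2^{-i}\mu_\sigma(R'),
\qquad
\mathrm{wt}_\sigma(E_j^*)\le k2^{-j}\mu_\sigma(R').$$
Remove these sets from $S$. Also remove the thin sets $G_{e-1}\setminus H_e$ for $e\in I$. By (W1) and (W3), the remainder has weight at least $\mu_\sigma(R')/2$ for large $i$.

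Let $\omega$ be a remaining point. We show that $\omega\in G_e$ for all $e<k$, by induction starting from $G_0=\Omega$. For discarded $e$, this follows from condition 1. For active $e$, we know that $\omega\in G_{e-1}$ and that $\omega$ was not removed, so $\omega\in H_e$. All its labels for machine $e$ are therefore correct. The truth tables at lengths $n_e\le j<i$ are covered by condition 2. Those at lengths $j\ge i$ are covered because $\omega\in S$. Hence $\omega\in G_e$.

This proves (b). In case (c), the same reasoning for $e=k$ and lengths $j\ge i$ gives $\omega\in G_k^{(i)}$. ∎

**Lemma 5.6 (Simulation).** If $k$ is active, then Sim$(k)$ holds.

*Proof.* We use only parts (a) and (b) of Lemma 5.5. Write $T=T_k(i)$, $v=v_k(i)$, and $a=a(i)$. We may assume $a\ge T+4^v+i$. Put $\delta=2^{-4a}$.

For $|x|\le i$ and $\beta\in\{0,1\}$, consider the following experiment. Choose one proof uniformly at random, and run $V_\beta$ on $x$ with that proof $1000a$ times independently. Let $f_{x,\beta}(\omega)$ be the probability that most runs succeed. By Fact 2.1, this is an $L$-mixture of depth-$v$ rectangles, with $L=2^{O(a^2)}$. By Hoeffding's inequality,
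$$V_\beta\text{ accepts }x\ \Longrightarrow\ f_{x,\beta}\ge2^{-T-1}\ge2^{-a},
\qquad
V_\beta\text{ rejects }x\ \Longrightarrow\ f_{x,\beta}\le2^{-50a}.\tag{5}$$

Apply Lemma 5.5 with a small function $a'$ satisfying $2^{-a'(i)}\le\delta^4/(2L^2)$. We use Lemmas 5.3 and 5.4 in the finite space of tables $i,\dots,v$, so the rectangles they produce have depth $v$.

**The verifiers rarely accept together.** We claim that for every live $R$ and every $|x|\le i$,
$$\mathbb E_R[f_{x,0}f_{x,1}]\le\delta^4.\tag{6}$$
Let $Z$ be the depth-$v$ set on which machine $k$ is valid on $x$. By (5), $f_{x,0}f_{x,1}\le2^{-50a}$ on $Z$. If (6) fails, apply Lemma 5.3 to this product with $u=\mathbf 1_Z$. We get a rectangle $R'\subseteq R$ of relative measure at least $\delta^4/(2L^2)$ with
$$\mu_\sigma(R'\cap Z)\le2^{1-34a}\mu_\sigma(R').$$
Since $4^v\le a$, property (W2) gives $\mathrm{wt}_\sigma(R'\cap Z)<\mu_\sigma(R')/2$. But Lemma 5.5(b) gives $\mathrm{wt}_\sigma(R'\cap G_{k-1})\ge\mu_\sigma(R')/2$. So $\mathrm{wt}_\sigma(G_{k-1}\setminus Z)>0$. This set lies in the thin set $G_{k-1}\setminus H_k$, contradicting (W3). Thus (6) holds.

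**The partition.** For each live $R$ and each $x$, apply Lemma 5.4 with $f=f_{x,1}$ and $g=f_{x,0}$. Consider the points where the machine is valid on $x$ but its value differs from the label. By (5), they have relative measure $O(2^a\delta\log L)=O(a^22^{-3a})$ in $R$.

Within each live rectangle, take the common refinement over the fewer than $2^{i+1}\le2^a$ inputs $x$. Label the other rectangles arbitrarily. Let the error set be the union of the disagreement sets above and the set from Lemma 5.5(a). It has depth $v$ and measure at most
$$O(a^22^{-2a})+2^{-a'(i)}\le2^{-a}$$
for large $i$. The refinement adds $O(2^ia^4)$ to the logarithm of the number of parts, which therefore remains small. ∎

**Lemma 5.7.** If $k$ is active, then $G_k^{(i)}$ is not thin for all large $i$.

*Proof.* Apply Lemma 5.5 with $a(i)=4^{v_k(i)}+i$. Suppose no level-$i$ prefix has a live rectangle. Then (a) places $G_{k-1}$ in a depth-$v_k(i)$ set of $\mu$-measure at most $2^{-a(i)}$, so $\mathrm{wt}(G_{k-1})\le2^{-i}$. This is false for large $i$, because $G_{k-1}$ is not thin.

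So some $\sigma$ has a live rectangle $R$. By Lemma 5.6 we may apply part (c) with $R'=R$, which gives $\mathrm{wt}_\sigma(G_k^{(i)})>0$. Now use (W3). ∎

#### 5.4.3 Putting Everything Together

*Proof of Theorem 1.5.* Lemmas 5.6 and 5.7 complete every active stage and preserve the inductive guarantee. The sets $G_k$ are nested, closed, and nonempty. By compactness they have a common point $\omega$. Let $A_3$ be the corresponding oracle.

Any language in $(\mathsf{MA_E}\cap\mathsf{coMA_E})^{\widetilde{A_3}}$ is decided by some machine $k$ that is valid on every input under $\omega$. This machine was not discarded, since $\omega$ would then extend $\sigma_k$. So $k$ is active, and table $j$ covers the language's truth table at every length $j\ge n_k$. The language therefore has $A_3$-oracle circuits of size at most $h(j)$ for all large $j$. ∎
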